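\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{\sc On a class of elliptic problems with singular absorption: moving planes and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the positive classical solutions of $-\Delta u=\la f(u)$ in $\Omega$, $u=0$ on $\partial\Omega$, where $f$ is locally Lipschitz on $(0,\infty)$ and may tend to $-\infty$ at the origin. We show that the conclusions of the moving plane method hold whenever $f$ is bounded from above near zero. We then settle the uniqueness problem for infinite semipositone equations in general smooth bounded domains. For large $\la$ there is exactly one solution in the sublinear case, and none if $f$ grows at least linearly. If $f(0^+)=0$, uniqueness holds precisely under a Keller--Osserman condition at the origin. The proofs combine the integrability of the absorption term, one-dimensional barriers and a one-sided continuous rearrangement.
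\end{abstract}

\section{Introduction and the main results}

Elliptic equations whose reaction term is negative at small densities occur in catalyst kinetics and in population models with harvesting. They are called \emph{semipositone} when this term has a finite negative limit at zero \cite{cs}, and \emph{infinite semipositone} when the limit is $-\infty$. The study of the singular case goes back at least to D\'\i az, Morel and Oswald \cite{dmo}. Positive solutions for large values of the parameter have since been constructed in many settings, mostly by sub and super-solutions \cite{clm,dm,gr,rsy,sy}.

Let $\Omega\subset\RR^N$ ($N\geq2$) be a bounded domain. We consider classical solutions $u\in C^2(\Omega)\cap C(\overline\Omega)$ of
$$
\left\{\begin{array}{ll}
-\Delta u=\la f(u)\quad&\mbox{in }\Omega,\\
u>0&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{array}\right.\eqno(1)_\la
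$$
where $\la>0$. Our standing assumption is

\medskip
\noindent$(f1)$\quad $f$ is locally Lipschitz on $(0,\infty)$ and bounded from above on $(0,1)$.
\medskip

The question we address is whether the solution that exists for large $\la$, when $f$ is sublinear, is the only one. For regular semipositone problems this was proved by Castro, Hassanpour and Shivaji \cite{chs}, and in general domains by Dancer and Shi \cite{ds}, who also treated nonexistence in the superlinear case. For singular problems the answer is known in dimension one for power nonlinearities \cite{clm,dhm}. It is also known within special classes, such as radial solutions (Chu, Hai and Shivaji \cite{chsh}) or stable solutions (D\'avila and Montenegro \cite{dm}). To our knowledge, uniqueness among all positive solutions has remained open in general domains, even for $f(s)=s^p-s^{-\beta}$.

The obstacle is that the moving plane method \cite{bn,gnn} cannot be started. It tolerates a non-Lipschitz part of $f$ that is nonincreasing near zero, such as $-s^{\alpha}$ with $0<\alpha<1$ \cite{cef} or $+s^{-\beta}$ \cite{cgs}. The term $-s^{-\beta}$ produces instead an unbounded potential of the wrong sign, and there is no a priori lower bound for $u$ with which to control it. Continuous nonlinearities that are bounded at the origin were treated by Brock \cite{br1,br2} in symmetric domains, and by Dolbeault and Felmer \cite{df} with local moving planes.

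Our starting point is the method of Ghergu and R\u adulescu \cite{gr}. They integrate the equation to show that a non-integrable absorption excludes solutions, and in the integrable case they build barriers from the one-dimensional equation. We apply both devices to an \emph{arbitrary} solution and find that it is Lipschitz, with $f(u)\in L^1(\Omega)$. These two facts allow a rearrangement argument to replace the missing maximum principle.

For a unit vector $e$, a \emph{chord} is a component of the intersection of $\Omega$ with a line parallel to $e$. Set
$$\mu(e)=\sup\{x\cdot e:\ x\mbox{ is the midpoint of a chord}\},\qquad x^\mu=x+2(\mu-x\cdot e)e .$$
Thus $\mu(e)$ is the position down to which the plane $x\cdot e=\mu$ can be moved while the reflected cap stays in $\Omega$.

\begin{theorem}\label{th1}
Assume $(f1)$, and let $\Omega$ satisfy a uniform exterior sphere condition. Then every solution of $(1)_\la$ satisfies
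$$u(x)\leq u(x^\mu)\qquad\mbox{whenever }x\in\Omega\mbox{ and }x\cdot e>\mu\geq\mu(e),$$
and $\partial_eu<0$ in $\Omega\cap\{x\cdot e>\mu(e)\}$. In particular, if $\Omega$ is a ball, then $u$ is radial and strictly decreasing.
\end{theorem}

No lower bound or monotonicity is required of $f$ near zero. We shall see that solutions can exist only if $\int_0^1|f|\,ds<\infty$. We therefore set $F(s)=\int_0^sf$ and assume

\medskip
\noindent$(f2)$\quad $\int_0^1|f|\,ds<\infty$, and either $\limsup_{s\to0^+}f(s)<0$, or $f(0^+)=0$ and $f$ is negative and nonincreasing near zero;

\medskip
\noindent$(f3)$\quad there is $\theta>0$ such that $F<0$ on $(0,\theta]$, $f>0$ on $[\theta,\infty)$ and $\int_\theta^\infty f\,ds=\infty$.
\medskip

\noindent If $f$ changes sign only once, one takes $\theta$ slightly larger than its zero. The sublinear case is described by

\medskip
\noindent$(f4)$\quad for some $q\in(0,1)$ the function $f(s)/s^q$ is nonincreasing for large $s$, and $s^2f'(s)$ is essentially bounded from above on $(0,1)$.
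\medskip

\noindent The number of solutions is decided by the compact support condition of B\'enilan, Brezis and Crandall \cite{bbc},
$$\int_0^\theta|F(s)|^{-1/2}\,ds<\infty.\eqno(KO)$$
It holds automatically under the first alternative in $(f2)$, hence for semipositone and infinite semipositone problems.

\begin{theorem}\label{th2}
Let $\Omega$ be of class $C^2$ and assume $(f1)$--$(f4)$. Then there exists $\la^*>0$ such that, for all $\la>\la^*$, problem $(1)_\la$ has exactly one solution if $(KO)$ holds, and at least two solutions if $(KO)$ fails.
\end{theorem}

The multiplicity statement is a standard mountain pass result, included to show that $(KO)$ is sharp. Our last result requires no upper bound on the growth of $f$.

\begin{theorem}\label{th3}
Let $\Omega$ be of class $C^2$. Assume $(f1)$--$(f3)$, $(KO)$ and $\liminf_{s\to\infty}f(s)/s>0$. Then $(1)_\la$ has no solution for large $\la$.
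\end{theorem}

As an example, consider the Dirichlet problem for
$$-\Delta u+u^{\alpha}=\la u^p,\qquad -1<\alpha<1,\quad p>\alpha .$$
Multiplying $u$ by a constant turns it into $(1)_{\la'}$, with $f(s)=s^p-s^\alpha$ and $\la'=\la^{(1-\alpha)/(p-\alpha)}$. Hence, in every bounded $C^2$ domain and for large $\la$, it has exactly one positive solution if $p<1$ and none if $p\geq1$. Our argument uses the autonomous variational structure, so it does not cover the convection term or the variable coefficients of \cite{gr}.

Section 2 contains the rearrangement inequality. The three theorems are proved in Sections 3, 4 and 5.

\section{A rearrangement inequality}

We use a one-sided variant of Brock's continuous Steiner symmetrization \cite{br1}, which leaves invariant a domain that need not be symmetric. Moving chords by a contraction of their midpoints, and deriving a gradient inequality from property \eqref{incl} below, are ideas found in Bianchi, Gardner, Gronchi and Kiderlen \cite{bg1,bg2}. We give complete proofs.

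A \emph{figure} is a nonempty finite union of compact intervals of $\RR$, points being allowed. For $t\geq0$ let $\kappa_t(c)=\min\{c,e^{-t}c\}$. These maps are $1$-Lipschitz and form a semigroup. Given a figure $E$, move each component $[c-\ell,c+\ell]$ to $[\kappa_t(c)-\ell,\kappa_t(c)+\ell]$ until two components touch. Then merge the touching components and restart. There are finitely many collisions, so this defines a figure $E^t$ for all $t\geq0$, with $|E^t|=|E|$. Moreover, for figures $E,G$ and $r\geq0$,
\begin{equation}\label{incl}
E+[-r,r]\subset G\quad\Longrightarrow\quad E^t+[-r,r]\subset G^t .
\end{equation}
Indeed, the hypothesis says that each component $(c,\ell)$ of $E$ satisfies $|c-c'|\leq\ell'-\ell-r$ for some component $(c',\ell')$ of $G$. This is preserved by $\kappa_t$ up to and including the first collision in either figure, and then the argument restarts.

For a bounded open set $O\subset\RR$, let $O^t$ be the union of the $E^t$ over all figures $E\subset O$. The map $O\mapsto O^t$ preserves inclusions. Exhausting $O$ by increasing figures and using \eqref{incl} with $r=0$, we get $|O^t|=|O|$.

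For a continuous $v\geq0$ with compact support in $\RR$, define
$$v^t(z)=\sup\Big\{\min_Ev:\ E\mbox{ is a figure and }z\in E^t\Big\}.$$
Then $\{v^t>s\}=\{v>s\}^t$ for $s\geq0$. The map $v\mapsto v^t$ preserves order, and $(\Phi\circ v)^t=\Phi\circ v^t$ for continuous nondecreasing $\Phi$ with $\Phi(0)=0$. For bounded open sets we have
$$|O_1^t\setminus O_2^t|\leq|O_1|-|(O_1\cap O_2)^t|=|O_1\setminus O_2|.$$
Since $\int(w-v)_+^2\,dz=2\iint_{0<s<\sigma}|\{w>\sigma\}\setminus\{v>s\}|\,ds\,d\sigma$, it follows that
\begin{equation}\label{contr}
\int_\RR(w^t-v^t)_+^2\,dz\leq\int_\RR(w-v)_+^2\,dz .
\end{equation}
We write $x=(y,z)\in\RR^{N-1}\times\RR$, and define $u^t$ for functions on $\RR^N$ by rearranging in $z$ for each $y$.

\begin{lem}\label{rearr}
Let $\Omega\subset B_R(0)$ be open, with $\mu(e_N)\leq0$. Let $u\geq0$ be $L$-Lipschitz on $\RR^N$ and vanish outside $\Omega$.

$(a)$ The function $u^t$ is $L$-Lipschitz, vanishes outside $\Omega$, is equimeasurable with $u$, and satisfies $|u^t-u|\leq LRt$.

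$(b)$ Let $\omega\subset\RR^{N-1}$ be open, $0<s_1<s_2$, and $W^t=\{(y,z):y\in\omega,\ s_1<u^t(y,z)<s_2\}$. Then
$$\int_\Omega|\nabla u^t|^2dx-\int_\Omega|\nabla u|^2dx\leq\int_{W^t}|\nabla u^t|^2dx-\int_{W^0}|\nabla u|^2dx .$$
\end{lem}

\begin{proof}
Set $u_r(x)=\sup_{|\xi|\leq r}u(x+\xi)$. We first show that
\begin{equation}\label{smooth}
(u^t)_r\leq(u_r)^t .
\end{equation}
Let $\xi=(\eta,\zeta)$ with $|\xi|\leq r$, and let $z+\zeta\in E^t$. Put $G=E+[-|\zeta|,|\zeta|]$. Then $z\in G^t$ by \eqref{incl}, and $\min_Gu_r(y,\cdot)\geq\min_Eu(y+\eta,\cdot)$. This proves \eqref{smooth}. Since $u_r\leq u+Lr$, the definition gives $(u_r)^t\leq u^t+Lr$. Hence $u^t$ is $L$-Lipschitz.

A figure contained in $\Omega_y=\{z:(y,z)\in\Omega\}$ lies in a finite union $G$ of intervals $[A+\ep,B-\ep]$, where the $(A,B)$ are components of $\Omega_y$. Their centres are nonpositive, so $G^t=G$. By \eqref{incl}, $u^t$ vanishes outside $\Omega$. Equimeasurability follows from $|O^t|=|O|$.

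The points of a figure in $\Omega_y$ move with speed at most $R$, whence $u^t\leq u+LRt$. Taking $E=\{z\}$ gives $u^t(y,\kappa_t(z))\geq u(y,z)$, whence $u^t\geq u-LRt$. This proves $(a)$.

Let $S\subset\RR^{N-1}$ be measurable. By \eqref{smooth} and \eqref{contr},
$$\int_{S\times\RR}\big((u^t)_r-u^t\big)^2dx\leq\int_{S\times\RR}\big((u_r)^t-u^t\big)^2dx\leq\int_{S\times\RR}(u_r-u)^2dx .$$
For a Lipschitz function $v$, the quotient $(v_r-v)/r$ is bounded and tends to $|\nabla v|$ almost everywhere. Dividing by $r^2$ and letting $r\to0$, we obtain
$$\int_{S\times\RR}|\nabla u^t|^2dx\leq\int_{S\times\RR}|\nabla u|^2dx .$$
Apply this to $u$ with $S=\RR^{N-1}\setminus\omega$, and to $\min\{u,s_1\}$ and $(u-s_2)_+$ with $S=\omega$. The sum of the three inequalities is $(b)$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

We absorb $\la$ into $f$ and extend $u$ by zero. Throughout the paper, $d(x)$ is the distance from $x$ to $\partial\Omega$.

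The first part of the next lemma adapts the integration argument of \cite[Theorem 1.2]{gr}. The last part compares $u$ with a one-dimensional profile by the two-point method, as in Andrews and Xiong \cite{ax}.

\begin{lem}\label{reg}
Under the assumptions of Theorem \ref{th1}, $f(u)\in L^1(\Omega)$, $\int_0^1|f|\,ds<\infty$, and $u$ is Lipschitz in $\RR^N$.
\end{lem}

\begin{proof}
Let $S=\max u$ and choose $C_0>0$ with $f\leq C_0$ on $(0,S]$. If $\Phi$ is nondecreasing, piecewise $C^1$ and zero near the origin, then $\Phi(u)$ has compact support in $\Omega$, so
\begin{equation}\label{phi}
\int_\Omega f(u)\Phi(u)\,dx=\int_\Omega\Phi'(u)|\nabla u|^2dx\geq0 .
\end{equation}
Letting $\Phi$ increase to $1$ on $(0,\infty)$ gives $\int_\Omega f^-(u)\,dx\leq C_0|\Omega|$. Hence $f(u)\in L^1(\Omega)$.

Next take $\Phi'=|f|\chi_{(\ep,S/2)}$, and put $I_\ep=\int_\ep^{S/2}|f|\,ds$. The Poincar\'e inequality in $W^{1,1}_0(\Omega)$, the Cauchy--Schwarz inequality and \eqref{phi} yield
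$$I_\ep\,|\{u>S/2\}|\leq C\int_\Omega\Phi'(u)|\nabla u|\,dx\leq C\,\|f(u)\|_{L^1}^{1/2}\big(C_0|\Omega|I_\ep\big)^{1/2}.$$
Thus $I_\ep$ is bounded, and $f\in L^1(0,S)$.

Since $-\Delta u\leq C_0$, the usual barrier for the exterior sphere condition gives $u\leq C_1d$. For large $K\geq2C_1$, the contraction principle provides $P\in C[0,S]\cap C^1(0,S]$ such that
$$P(s)=K-\int_0^s\Big(\frac{f(\sigma)}{P(\sigma)}+\sigma\Big)d\sigma,\qquad \frac K2\leq P\leq\frac{3K}2 .$$
Set $v=\int_0^ud\sigma/P(\sigma)$. Then $v\leq d$ and $\Delta u=P(u)\Delta v+P(u)P'(u)|\nabla v|^2$. Therefore
\begin{equation}\label{dv}
\Delta v=u\qquad\mbox{at every point of $\Omega$ where }|\nabla v|=1 .
\end{equation}
Suppose that $v(x)-v(x')-|x-x'|$ has a positive maximum on $\overline\Omega\times\overline\Omega$, attained at $(x,x')$. Then $x\neq x'$ and $u(x)>u(x')$, so $x\in\Omega$. Also $x'\in\Omega$, because $v\leq d$. Hence $|\nabla v(x)|=|\nabla v(x')|=1$. Translating both points together gives $\Delta v(x)\leq\Delta v(x')$, which contradicts \eqref{dv}. So $v$ is $1$-Lipschitz and $u$ is $(3K/2)$-Lipschitz.
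\end{proof}

It follows that
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\zeta\,dx=\int_\Omega f(u)\zeta\,dx
\end{equation}
for every Lipschitz $\zeta$ vanishing outside $\Omega$. To see this, test with ${\rm sgn}(\zeta)(|\zeta|-\ep)_+$ and let $\ep\to0$.

We now choose coordinates so that $e=e_N$ and $\mu(e)=0$. Lemma \ref{rearr} then applies to $u$.

\medskip
\noindent{\it Step 1. The Dirichlet integral does not decrease to first order.} Let $k\in C_c(0,\infty)$. The primitive of $k$ has the same integral when composed with $u^t$ as with $u$. Since $|u^t-u|\leq LRt$ and $k$ is uniformly continuous, $\int_\Omega k(u)(u^t-u)\,dx=o(t)$. Hence
$$\limsup_{t\to0^+}\frac1t\Big|\int_\Omega f(u)(u^t-u)\,dx\Big|\leq LR\int_\Omega|f(u)-k(u)|\,dx .$$
By Lemma \ref{reg}, the right-hand side can be made arbitrarily small. By \eqref{weak},
\begin{equation}\label{first}
\int_\Omega|\nabla u^t|^2dx-\int_\Omega|\nabla u|^2dx\geq2\int_\Omega\nabla u\cdot\nabla(u^t-u)\,dx=o(t).
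\end{equation}

\medskip
\noindent{\it Step 2. Positive midpoints are locally constant.} Let $s_0>0$ be a regular value of $u(y_0,\cdot)$, and suppose that some component of $\{u(y_0,\cdot)>s_0\}$ has a positive midpoint. By the implicit function theorem there are a neighbourhood $Q=\omega\times(s_1,s_2)$ of $(y_0,s_0)$, with $\omega$ a ball and $s_1>0$, and functions $a_1<b_1<\dots<a_n<b_n$ in $C^1(\overline Q)$ such that
$$\{u(y,\cdot)>s\}=\bigcup_j\big(a_j(y,s),b_j(y,s)\big),\qquad\partial_sa_j>0>\partial_sb_j .$$
Let $c_j=(a_j+b_j)/2$. We may assume that $c_i>0$ on $\overline Q$ for some $i$. We claim that $c_i$ is constant on $Q$.

If not, we can pass to a smaller set of the same form, still called $Q$, on which $\nabla c_i\neq0$ and each $c_j$ is either positive throughout or nonpositive throughout. For small $t$ there are no collisions. Thus, for $(y,s)\in\overline Q$, the endpoints of $\{u^t(y,\cdot)>s\}$ are
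$$a_j^t=a_j-\tau c_j^+,\qquad b_j^t=b_j-\tau c_j^+,\qquad\mbox{where }\tau=1-e^{-t}.$$
For small $t$ they are $C^1$, with nonvanishing $s$-derivatives. The changes of variables $z=a_j^t(y,s)$ and $z=b_j^t(y,s)$ give
$$\int_{W^t}|\nabla u^t|^2dx=\sum_j\int_Q\big[\Lambda(\nabla b_j^t)+\Lambda(-\nabla a_j^t)\big]\,dy\,ds,\qquad\Lambda(\xi,\eta)=\frac{1+|\xi|^2}{|\eta|}.$$
The function $\Lambda$ is smooth and strictly convex on $\RR^{N-1}\times(-\infty,0)$. Put $X_j=\nabla b_j$ and $Y_j=-\nabla a_j$, so that $X_j-Y_j=2\nabla c_j$. If $c_j>0$, then
$$\nabla b_j^t=X_j-\frac\tau2(X_j-Y_j),\qquad-\nabla a_j^t=Y_j+\frac\tau2(X_j-Y_j).$$
Consequently
$$\int_{W^t}|\nabla u^t|^2dx-\int_{W^0}|\nabla u|^2dx=-\frac\tau2\sum_{j:\,c_j>0}\int_Q\big(D\Lambda(X_j)-D\Lambda(Y_j)\big)\cdot(X_j-Y_j)\,dy\,ds+O(\tau^2).$$
Every term of the sum is nonnegative, and the term $j=i$ is positive. By Lemma \ref{rearr}$(b)$, this contradicts \eqref{first}. The claim follows.

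\medskip
\noindent{\it Step 3. There are no positive midpoints.} In the situation of Step 2, let $c>0$ be the constant value of $c_i$, and let $b=b_i(y_0,s_0)$. The function
$$w(y,z)=u(y,z)-u(y,2c-z)$$
vanishes near $(y_0,b)$. On the open set $\Omega'=\{(y,z)\in\Omega:(y,2c-z)\in\Omega\}$ it satisfies $|\Delta w|\leq C|w|$ locally, by $(f1)$. By the unique continuation theorem \cite{ar}, a solution of this inequality that vanishes on a nonempty open set vanishes on the component containing that set.

Let $(A,B)$ be the component of $\Omega_{y_0}$ containing $b$. It also contains $2c-b=a_i(y_0,s_0)$. Since $A+B\leq0<2c$, we have $A<2c-B<B$, and the segment $\{y_0\}\times[b,B)$ lies in $\Omega'$. So $w=0$ on this segment. Letting $z\to B$ gives $u(y_0,2c-B)=0$, which contradicts the positivity of $u$.

\medskip
\noindent{\it Step 4. Conclusion.} Let $x=(y,z)\in\Omega$ with $z>\mu\geq0$. By Sard's lemma, almost every $s\in(0,u(x))$ is a regular value of $u(y,\cdot)$. By Step 3, the component $(a,b)$ of $\{u(y,\cdot)>s\}$ containing $z$ satisfies $a+b\leq0$. It therefore contains $2\mu-z$, so $u(x^\mu)>s$. Letting $s\to u(x)$ we get $u(x)\leq u(x^\mu)$.

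In particular, $\partial_zu\leq0$ in $\Omega\cap\{z>0\}$. There $\partial_zu\in W^{2,p}_{\rm loc}$ for all finite $p$, and $|\Delta\partial_zu|\leq C|\partial_zu|$ locally. If $\partial_zu$ vanished at a point, the strong maximum principle would make it vanish on the whole vertical segment from that point up to $\partial\Omega$. This is impossible, since $u>0$. Finally, in a ball centred at the origin we have $\mu(e)=0$ for all $e$, which gives radial symmetry. \qed

\section{Proof of Theorem \ref{th2}}

As in the regular theory \cite{chs,ds}, the plan is to show first that every solution is large. We slide radial barriers, in the manner of Cl\'ement and Sweers \cite{csw}, and build them from the one-dimensional equation, as in \cite{gr}. The first three lemmas do not use $(f4)$.

\begin{lem}\label{cap}
There are $\gamma>0$, $x_0\in\partial\Omega$ and a ball $B^*\subset\Omega$ of radius $\gamma$, depending only on $\Omega$, with the following properties. The domain $\Omega$ lies on one side of its tangent plane at $x_0$, and every solution of $(1)_\la$ satisfies
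$$\inf_{B^*}u\geq\sup_{\Omega\cap B_\gamma(x_0)}u .$$
\end{lem}

\begin{proof}
Let $x_0$ be a point of $\overline\Omega$ farthest from the origin. The outer normal at $x_0$ is $\nu=x_0/|x_0|$. We claim that $\limsup_{e\to\nu}\mu(e)<|x_0|$. Otherwise there would be chords whose directions tend to $\nu$ and whose two endpoints tend to $x_0$. Then $\nu$ would be tangent to $\partial\Omega$ at $x_0$.

Hence $\mu(e)\leq|x_0|-2\rho$ for some $\rho>0$ and all $e$ near $\nu$. Let $B^*=B_\gamma(x_0-\rho\nu)$, and take $x\in\Omega\cap B_\gamma(x_0)$ and $x'\in B^*$. If $\gamma$ is small, then $e=(x-x')/|x-x'|$ is near $\nu$ and $\mu=\frac12(x+x')\cdot e>\mu(e)$. Since $x'=x^\mu$, we have $x'\in\Omega$, and Theorem \ref{th1} gives $u(x')\geq u(x)$.
\end{proof}

The next lemma is the classical dead core estimate.

\begin{lem}\label{core}
Assume $(f2)$ and $(KO)$. There are $m_0,R_0>0$ such that $f<0$ on $(0,m_0]$ and no $U\in C^2(\overline B_{R_0})$ satisfies both $-\Delta U=f(U)$ and $0<U\leq m_0$.
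\end{lem}

\begin{proof}
For small $m_0$ we have $-f\geq g$ on $(0,m_0]$, where $g$ is a positive constant under the first alternative in $(f2)$, and $g=-f$ under the second. In both cases $g$ is nondecreasing and $G(s)=\int_0^sg$ satisfies $\int_0^{m_0}G^{-1/2}ds<\infty$. Define $\psi$ and $R_0$ by
$$\int_0^{\psi(r)}(2G/N)^{-1/2}ds=r,\qquad\psi(R_0)=m_0 .$$
Then $\psi(0)=\psi'(0)=0$ and $\psi''=g(\psi)/N$ is nondecreasing, so $\psi'\leq r\psi''$. Hence $\psi(|x|)$ belongs to $W^{2,\infty}(B_{R_0})$ and satisfies $\Delta\psi\leq g(\psi)$. If $U$ existed, $U-\psi$ would be subharmonic on the open set $\{U>\psi\}$, which contains the origin, and zero on its boundary. This is impossible.
\end{proof}

\begin{lem}\label{low}
Assume $(f1)$--$(f3)$ and $(KO)$. For all $K>0$ and $M\geq\theta$ there is $\la_0$ such that every solution of $(1)_\la$ with $\la>\la_0$ satisfies
$$u\geq\min\{K\sqrt\la\,d,\,M\}\qquad\mbox{in }\Omega .$$
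\end{lem}

\begin{proof}
Put $D=\sqrt\la\,\Omega$ and $U(x)=u(x/\sqrt\la)$, extended by zero. Then $-\Delta U=f(U)$ in $D$. The barriers below do not depend on $\la$ or on $u$.

\medskip
\noindent{\it The upper barrier.} By $(f3)$ we can choose $m\in(0,m_0)$ with $F(m)>\max_{[m_0,\theta]}F$. The function $(s-m)^{-1}\int_m^s(-f)$ is then continuous and positive on $[m,\theta]$. Let $\delta'>0$ be smaller than its minimum. There are $T'>0$ and an increasing function $k$ with
$$k'=\Big(2\int_m^k(-f-\delta')\,ds\Big)^{1/2},\qquad k(0)=m,\quad k(T')=\theta .$$
Thus $k''=-f(k)-\delta'$. Extend $k$ by $m$ on $(-\infty,0)$, and choose $R'\geq R_0$ with $(N-1)\max k'<\delta'R'$. The $C^1$ function $\overline w(x)=k(|x|-R')$ equals $m$ on $\overline B_{R'}$ and $\theta$ on $\partial B_{R'+T'}$. In the annulus between them, $-\Delta\overline w>f(\overline w)$.

\medskip
\noindent{\it The lower barrier.} By $(f3)$ there is $M_1>M$ with $\int_s^{M_1}f\geq K^2$ for all $s\in[0,M]$. Let $0<\delta<\min_{[\theta,M_1]}f$, with $\delta M_1\leq K^2/2$. Define $h$ and $T$ by
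$$h'=\Big(2\int_h^{M_1}(f-\delta)\,ds\Big)^{1/2},\qquad h(0)=0,\quad h(T)=M_1,$$
and extend $h$ by $M_1$ on $(T,\infty)$. Then $T<\infty$, $h\in C^1[0,\infty)$, and
\begin{equation}\label{h}
h''=\delta-f(h)\ \mbox{ on }(0,T),\qquad h(t)\geq\min\{Kt,M\}\ \mbox{ for }t\geq0 .
\end{equation}
Choose $R_1>T$ with $(N-1)\max h'<\delta(R_1-T)$. The function $\underline w(x)=h(R_1-|x|)$ equals $M_1$ on $\overline B_{R_1-T}$ and zero on $\partial B_{R_1}$. In the annulus between them, $-\Delta\underline w<f(\underline w)$.

\medskip
At a point of $D$ interior to the ball on which the barrier is defined, no translate of $\overline w$ can touch $U$ from above, and no translate of $\underline w$ can touch $U$ from below. In the open annuli this follows from the strict inequalities. Suppose $\overline w$ touches at a point of the closed inner ball. There $\nabla U=0$ and $U$ attains its maximum over that ball, so the Hessian of $U$ is nonpositive. (On the boundary of the ball, it is nonpositive on a half-space of directions, hence on all directions.) This contradicts $f(m)<0$. The argument for $\underline w$ is the same, using $f(M_1)>0$.

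\medskip
\noindent{\it Step 1. For large $\la$ we have $u\geq\theta$ in $B^*$.} By Lemma \ref{cap}, it suffices to exclude that $u<\theta$ in $\Omega\cap B_\gamma(x_0)$. Suppose this holds. Let $\nu$ be the outer normal at $x_0$, and consider the translates of $\overline w$ centred at
$$\xi_t=\sqrt\la\,x_0-t\nu,\qquad-(R'+T')\leq t\leq2R' .$$
For large $\la$, all the balls $\overline B_{R'+T'}(\xi_t)$ lie in $\sqrt\la\,B_\gamma(x_0)$, so $U<\theta$ on them. The first ball does not meet $D$, so $U<\overline w(\cdot-\xi_t)$ initially. A first contact could occur neither outside $D$, since $\overline w\geq m>0$, nor on the outer sphere. Hence there is no contact, and $U<m$ in $\overline B_{R'}(\xi_{2R'})$. For large $\la$ this ball lies in $D$, which contradicts Lemma \ref{core}.

\medskip
\noindent{\it Step 2. For large $\la$ we have $U>M_1$ on a ball of radius $\varrho=\gamma\sqrt\la/2$.} Let $\xi$ be at distance less than $\varrho$ from the centre of $\sqrt\la\,B^*$, and put
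$$\phi(x)=\theta+(M_1+1-\theta)\big(1-|x-\xi|^2/\varrho^2\big).$$
By Step 1, $U\geq\theta$ in $\overline B_\varrho(\xi)$. At a negative minimum of $U-\phi$ in this ball we would have $\theta\leq U\leq M_1+1$ and $f(U)\leq2N(M_1+1)/\varrho^2$. This is impossible for large $\la$. Hence $U(\xi)\geq M_1+1$.

\medskip
\noindent{\it Step 3. Sliding the lower barrier.} For large $\la$, the set $D_1=\{\xi\in D:{\rm dist}(\xi,\partial D)>R_1\}$ is connected. Consider the points $\xi\in D_1$ such that $U>\underline w(\cdot-\xi)$ in $\overline B_{R_1}(\xi)$. They form an open set, which is nonempty by Step 2. It is also closed in $D_1$, because interior contact is impossible and $U>0=\underline w(\cdot-\xi)$ on the sphere. Therefore $U\geq\underline w(\cdot-\xi)$ in $B_{R_1}(\xi)$ for all $\xi\in\overline{D_1}$.

For $x\in D_1$ take $\xi=x$. For $x\in D\setminus D_1$ take $\xi$ on the inner normal through $x$, at distance $R_1$ from $\partial D$. In both cases $U(x)\geq h({\rm dist}(x,\partial D))$, and \eqref{h} gives the result.
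\end{proof}

We now prove Theorem \ref{th2}.

\medskip
\noindent{\it Existence.} Let $h$ be the profile in \eqref{h}, for any choice of $K$ and $M$, and put $\underline u=h(\sqrt\la\,d)$. For large $\la$, the function $d$ is $C^2$ with bounded Laplacian in the strip $0<d\leq T/\sqrt\la$. Inside this strip,
$$-\Delta\underline u=\la f(\underline u)-\la\delta-\sqrt\la\,h'\Delta d\leq\la f(\underline u).$$
Elsewhere $\underline u=M_1$ and $f(M_1)>0$. So $\underline u\in W^{2,\infty}_{\rm loc}(\Omega)$ is a sub-solution.

Let $-\Delta\zeta=1$ in $\Omega$, with $\zeta=0$ on $\partial\Omega$. By $(f1)$ and $(f4)$ we have $f(s)\leq C(1+s^q)$, and by Hopf's lemma $\zeta\geq cd$. Hence a large multiple $\overline u$ of $\zeta$ is a super-solution with $\overline u\geq\underline u$. On each domain $\{d>1/j\}$, with $j$ large, monotone iteration gives a solution between $\underline u$ and $\overline u$ with boundary values $\underline u$. By interior estimates, a subsequence converges to a solution of $(1)_\la$.

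\medskip
\noindent{\it Uniqueness under $(KO)$.} Choose $M\geq\theta$ such that $f(s)/s^q$ is nonincreasing on $[M,\infty)$, and $C>0$ such that $f'(s)\leq C/s^2$ almost everywhere on $(0,M)$. We claim that, for $0<s<\sigma$,
\begin{equation}\label{diff}
f(\sigma)-f(s)\leq\Big(q\,\frac{f(s)}s+\frac{4C}{s^2}\,\chi_{\{s<M\}}\Big)(\sigma-s).
\end{equation}
If $\varphi>0$ and $\varphi(s)/s^q$ is nonincreasing, then the concavity of $s^q$ gives $\varphi(\sigma)-\varphi(s)\leq q\varphi(s)(\sigma-s)/s$. For $s\geq M$ we apply this to $\varphi=f$. On $(0,M)$ we have $f(s)\geq-C/s$ by integration, and so $(f/s^q)'\leq2Cs^{-2-q}$. Thus $\varphi(s)=f(s)+2C/s$ is positive and $\varphi(s)/s^q$ is nonincreasing on $(0,\infty)$. This gives \eqref{diff} for $s<M$.

Let $C_H$ be a constant in Hardy's inequality $\int_\Omega w^2d^{-2}dx\leq C_H\int_\Omega|\nabla w|^2dx$, valid for $w\in H_0^1(\Omega)$. Fix $K$ with $4CC_H<(1-q)K^2$, and let $\la>\la_0$, with $\la_0$ as in Lemma \ref{low}.

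Let $u_1,u_2$ be two solutions and put $w=(u_2-u_1)_+$. By Lemmas \ref{reg} and \ref{low}, $w/u_1$ is bounded, and both $w$ and $w^2/u_1$ are Lipschitz and vanish outside $\Omega$. We test the two equations against each other, as in the comparison arguments of \cite{bk,gr}. By \eqref{weak},
$$\la\int_\Omega\frac{f(u_1)}{u_1}\,w^2dx=\int_\Omega\Big(2\frac w{u_1}\nabla u_1\cdot\nabla w-\frac{w^2}{u_1^2}|\nabla u_1|^2\Big)dx\leq\int_\Omega|\nabla w|^2dx .$$
On $\{u_1<M\}$ we have $u_1\geq K\sqrt\la\,d$. Using \eqref{diff}, we deduce
$$\int_\Omega|\nabla w|^2dx=\la\int_\Omega\big(f(u_2)-f(u_1)\big)w\,dx\leq\Big(q+\frac{4CC_H}{K^2}\Big)\int_\Omega|\nabla w|^2dx .$$
Hence $w=0$. Exchanging the roles of the two solutions, we get $u_1=u_2$.

\medskip
\noindent{\it Multiplicity when $(KO)$ fails.} In this case the second alternative in $(f2)$ holds. Extend $f$ by zero on $(-\infty,0]$. Then $f$ is continuous and $|f(s)|\leq C(1+|s|^q)$. The functional
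$$I(u)=\frac12\int_\Omega|\nabla u|^2dx-\la\int_\Omega F(u)\,dx$$
is $C^1$ and coercive on $H^1_0(\Omega)$, and it satisfies the Palais--Smale condition. Since $F\leq0$ on $(-\infty,\theta]$, we have $F(s)\leq C|s|^r$ for a subcritical exponent $r>2$. Thus $I(u)\geq\frac14\|\nabla u\|_2^2$ near zero. Since $F(s)>0$ for large $s$, we have $\inf I<0$ for large $\la$.

Minimization and the mountain pass theorem \cite{amr} give two critical points, one of negative and one of positive energy. They are nonnegative and belong to $C^1(\overline\Omega)$. Each satisfies $\Delta u\leq\beta(u)$, where $\beta$ is continuous, nondecreasing and equal to $-\la f$ near zero. V\'azquez's theorem \cite{v} states that a nontrivial nonnegative solution of this inequality is positive, provided $\int_0(\int_0^s\beta)^{-1/2}ds=\infty$. This is exactly the failure of $(KO)$. Both critical points are therefore classical solutions of $(1)_\la$. \qed

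\section{Proof of Theorem \ref{th3}}

Choose $c>0$ and $M\geq\theta$ such that $f(s)\geq cs$ for $s\geq M$, and fix a ball $B\subset\subset\Omega$. By Lemma \ref{low} with $K=1$, every solution satisfies $u\geq M$ in $B$ once $\la$ is large. Hence $-\Delta u\geq c\la u$ in $B$.

Let $\varphi_1>0$ be the first Dirichlet eigenfunction of $B$, with eigenvalue $\la_1(B)$. Since $\partial_\nu\varphi_1\leq0$ on $\partial B$, Green's formula gives
$$c\la\int_Bu\varphi_1\,dx\leq-\int_B\varphi_1\Delta u\,dx\leq\la_1(B)\int_Bu\varphi_1\,dx .$$
Thus $\la\leq\la_1(B)/c$, and $(1)_\la$ has no solution for large $\la$. \qed

\end{document}
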